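\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\KP}{\mathbb{KP}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\leaf}{\mathcal{L}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Un}{U}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title{Riemannian Foliations On Cohomology CROSSes}
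\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Riemannian foliations of simply connected manifolds with the mod $2$ cohomology ring of a non-spherical CROSS. For cohomology mod $p$, we prove that the leaves have dimension at most $2p-2$, and that this bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Compact rank one symmetric spaces (CROSSes) carry very few Riemannian foliations, and the reason is topological. For spheres this was shown by Lytchak and Wilking \cite{LW16}, building on work of Ghys \cite{Ghy84} and others. For projective spaces, fibrations and special classes of foliations were studied in \cite{BG76}, \cite{Sch81}, \cite{Ucc83}, \cite{Esc85}, and the general case was recently settled by Radeschi, Scoffone and Wiemeler. Throughout, manifolds are smooth, closed and connected, and a $k$-dimensional foliation of $M$ is \emph{non-trivial} if $0<k<\dim M$.

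\begin{thm}[\cite{RSW26}]\label{T:RSW}
Suppose that a manifold $M$ with the homotopy type of $\CP^n$, $\HP^n$ or $\OP^2$ carries a non-trivial Riemannian foliation. Then $M\simeq\CP^{2m+1}$, and the leaves are the fibers of the pullback of the twistor bundle $\Sph^2\to\CP^{2m+1}\to\HP^m$ along a homotopy equivalence $B\to\HP^m$.
\end{thm}

For $\CP^n$ and $\HP^n$, the proof in \cite{RSW26} lifts the foliation to a homotopy sphere and applies \cite{LW16}. In this paper we use a different method, which only needs the cohomology ring of $M$ over one field $\Bbbk=\FF_p$ or $\Q$. We call $M$ a \emph{$\Bbbk$-cohomology} $\CP^n$, $\HP^n$ or $\OP^2$ if it is simply connected and
\[
H^*(M;\Bbbk)\cong\Bbbk[x]/(x^{n+1}),\qquad |x|=d,
\]
where $d=2$, $d=4$ or $(d,n)=(8,2)$, respectively. The prime $2$ alone turns out to force the twistor picture:

\begin{mainthm}\label{MT:two}
Let $\fol$ be a non-trivial Riemannian foliation of an $\FF_2$-cohomology $\CP^n$, $\HP^n$ or $\OP^2$, denoted $M$. Then:
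\begin{enumerate}
\item $M$ is an $\FF_2$-cohomology $\CP^{2m+1}$ for some $m\geq1$, and the leaves are the fibers of an $\Sph^2$-bundle $M\to B$.
\item This bundle is the pullback of the twistor bundle along a map $\varphi:B\to\HP^m$ inducing an isomorphism in $\FF_2$-cohomology. If $M$ has the integral cohomology ring of $\CP^{2m+1}$, then $\varphi$ is a homotopy equivalence.
\end{enumerate}
\end{mainthm}

This contains Theorem \ref{T:RSW}. In general $\varphi$ is not a homotopy equivalence: any map $\Sph^4\to\HP^1$ of odd degree can occur. Over the other fields there are more foliations, subject to the following restrictions.

\begin{mainthm}\label{MT:general}
Let $\fol$ be a non-trivial $k$-dimensional Riemannian foliation of a $\Bbbk$-cohomology $\CP^n$, $\HP^n$ or $\OP^2$, denoted $M$. Then:
\begin{enumerate}
\item The leaves are the fibers $\leaf$ of a Riemannian submersion $\pi:M\to B$. There are integers $a,b\geq2$ with $n+1=ab$, $k=d(a-1)$ and
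\[
H^*(\leaf;\Bbbk)\cong\Bbbk[x]/(x^a),\qquad H^*(B;\Bbbk)\cong\Bbbk[y]/(y^b),\qquad \pi^*y=x^a.
\]
In particular, the case of $\OP^2$ does not occur.
\item If $\Bbbk=\FF_p$, then $k\leq 2p-2$ for $d=2$, and $k\leq 2p-6$ for $d=4$.
\item If $\Bbbk=\FF_p$, and either $d=2$ or $n\geq p$, then
\begin{equation}\label{E:star}\tag{$*$}
da\mid 2p-2,\qquad\text{or}\qquad da(b-1)\leq 2p,\qquad\text{or}\qquad d=a=2.
\end{equation}
\end{enumerate}
\end{mainthm}

For instance, for $p=3$ only $d=2$ is possible, with either $k=2$ and $n$ odd, or $(n,k)=(5,4)$. Both bounds in (2) are optimal, and when $b$ is even there is no restriction besides \eqref{E:star}:

\begin{mainthm}\label{MT:examples}
Let $\KK=\C$ or $\HH$, $d=\dim_{\mathbb R}\KK$, and $n=ab-1$ with $a,b\geq2$.
\begin{enumerate}
\item If $b$ is even and \eqref{E:star} holds, then some $\FF_p$-cohomology $\KP^n$ carries a Riemannian foliation with leaves $\KP^{a-1}$. In particular (take $b=2$), every positive multiple $k$ of $d$ allowed by Theorem \ref{MT:general}(2) occurs.
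\item Every simply connected manifold $B$ with $H^*(B;\Q)\cong\Q[y]/(y^b)$, $|y|=da$, is the leaf space of a Riemannian foliation of some $\Q$-cohomology $\KP^n$, with leaves $\KP^{a-1}$.
\end{enumerate}
\end{mainthm}

Thus each divisor $a\geq2$ of $p-1$ gives mod $p$ analogues of the twistor bundle, with fiber $\CP^{a-1}$, in arbitrarily high dimensions. Over $\Q$, Theorems \ref{MT:general} and \ref{MT:examples} characterize the possible leaf spaces.

We do not determine which pairs $(a,b)$ occur for $b$ odd. By Theorem \ref{MT:examples}(2), for $\Bbbk=\Q$ and $b=3$ this is equivalent to finding the dimensions $2da$ of rational projective planes. That is a Diophantine problem, whose answer in the range $4\leq da\leq256$ is $da\in\{4,8,16,64,128\}$ \cite{KS19}. For $\FF_p$-cohomology $\HP^n$'s with $n<p$, we prove the sharp bound on $k$ but not the necessity of \eqref{E:star}.

The starting point is a general fact, which sharpens a theorem of Caramello and T\"oben \cite{CT19} in the simply connected case.

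\begin{mainthm}\label{MT:simple}
If $M$ is simply connected and $\chi(M)\neq0$, then every Riemannian foliation of $M$ is simple, i.e.\ given by the fibers of a Riemannian submersion.
\end{mainthm}

\section{The leaf space}\label{S:leafspace}

\subsection{Proof of Theorem \ref{MT:simple}}
By \cite{CT19}, a Riemannian foliation of a compact manifold with finite fundamental group and non-zero Euler characteristic has closed leaves. We can therefore use the following construction of Haefliger, described in \cite[Section 2.1]{LW16}.

Let $q$ be the codimension, and $\operatorname{Fr}M\to M$ the principal $\SO(q)$-bundle of oriented orthonormal horizontal frames. The foliation lifts to the fibers of an $\SO(q)$-equivariant fiber bundle $\operatorname{Fr}M\to W$, with fiber the generic leaf $\leaf$. The isotropy groups of $\SO(q)$ on the manifold $W$ are finite. Taking Borel constructions gives a fiber bundle
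\[
\leaf\to\hat M=\operatorname{Fr}M\times_{\SO(q)}E\SO(q)\to\hat B=W\times_{\SO(q)}E\SO(q).
\]
Here $\hat M\simeq M$, and $\hat B$ has the rational cohomology of the compact orbifold $M/\fol=W/\SO(q)$. Since $\leaf$ is connected, $\hat B$ is simply connected. The Serre spectral sequence gives $\chi(M)=\chi(\leaf)\chi(\hat B)$, so $\chi(\leaf)\neq0$.

Let $\Gamma$ be the isotropy group of a point $w\in W$. It acts freely on the fiber $\leaf\subset\operatorname{Fr}M$ over $w$. The orbit of $w$ gives a copy of $B\Gamma$ in $\hat B$, over which the bundle restricts to $\leaf\times_\Gamma E\SO(q)$. Hence the action of $\Gamma$ on $H^*(\leaf;\Q)$ factors through $\pi_1(\hat B)=1$. Every $\gamma\in\Gamma$ thus has Lefschetz number $\chi(\leaf)\neq0$ on $\leaf$, so it has a fixed point, and $\gamma=1$.

Therefore $\SO(q)$ acts freely on $W$, the quotient $B=M/\fol$ is a manifold, and $M\to B$ is a Riemannian submersion. \qed

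\subsection{Cohomology of the leaves and of the base}
From here until the end of Section \ref{S:OP}, let $(M,\fol)$ be as in Theorem \ref{MT:general}. Since $\chi(M)=n+1$, Theorem \ref{MT:simple} gives a smooth fiber bundle $\leaf\to M\xrightarrow{\pi}B$ with $B$ simply connected.

If the $\FF_p$-cohomology of a finite complex lies in even degrees, its $\Zp$-cohomology is free. Hence if the former is a truncated polynomial ring on an even generator, so are the $\Zp$-cohomology and the rational cohomology.

The next lemma proves Theorem \ref{MT:general}(1). The rational case is a standard transfer argument (compare \cite{BG76}, and see \cite{AK15} for rational fibrations of such spaces). The transfer gives nothing mod $p$ when $p\mid\chi(\leaf)$, so there we use loop spaces.

\begin{lem}\label{L:cohomology}
There are $a,b\geq2$ with $n+1=ab$ and $k=d(a-1)$, such that $\pi^*$ identifies $H^*(B;\Bbbk)$ with the subalgebra generated by $x^a$, and restriction identifies $H^*(\leaf;\Bbbk)$ with $\Bbbk[x]/(x^a)$.
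\end{lem}

\begin{proof}
Let first $\Bbbk=\Q$. If $\epsilon$ is the Euler class of the vertical bundle, integration along the fibers gives $\pi_!(\epsilon\cup\pi^*z)=\chi(\leaf)z$. So $\pi^*$ is injective. Let $S$ be the set of $j\in\{0,\dots,n\}$ with $x^j\in\operatorname{im}\pi^*$, let $a$ be its least positive element, and $s$ its largest element, so that $\dim B=ds$.

If $j\in S$ and $j<s$, then $s-j\in S$ by Poincar\'e duality in $B$. Hence $j+a\leq s$, and $j+a\in S$. Iterating, every $j\in S$ is congruent to $s$ modulo $a$. Thus $S=\{0,a,\dots,a(b-1)\}$ for some $b\geq2$. The class $x^{ab}$ comes from $B$ and has degree above $\dim B$, so it vanishes. Therefore $n+1\leq ab$ and
\[
k=dn-da(b-1)\leq d(a-1).
\]
The reduced cohomology of $B$ vanishes below degree $da$. By the Serre spectral sequence, $H^i(M)\to H^i(\leaf)$ is then bijective for $i\leq da-2$, in particular for $i\leq d(a-1)$. This gives $k=d(a-1)$, $n+1=ab$, $a\geq 2$, and the cohomology of $\leaf$.

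Now let $\Bbbk=\FF_p$. The rational case applies and provides $a$ and $b$. The graded vector space $\operatorname{Tor}^{H^*(M;\FF_p)}(\FF_p,\FF_p)$ has one basis element in each of the total degrees $i(dab-2)$ and $i(dab-2)+d-1$, for $i\geq0$. By the Eilenberg--Moore spectral sequence, the mod $p$ Betti numbers of $\Omega M$ are at most $1$. The fibration
\[
\Omega M\to\Omega B\to\leaf
\]
then shows that those of $\Omega B$ are bounded by the number of cells of $\leaf$.

McCleary \cite{McC87} proved that if the $\FF_p$-cohomology algebra of a simply connected finite complex needs at least two generators, then its loop space has unbounded mod $p$ Betti numbers. So $H^*(B;\FF_p)$ has a single generator $y$. Its degree is even, since otherwise $b=\chi(B)\in\{0,1\}$. Comparing with rational cohomology gives $H^*(B;\FF_p)=\FF_p[y]/(y^b)$ with $|y|=da$. As before, $H^*(\leaf;\FF_p)=\FF_p[x]/(x^a)$. The spectral sequence of $\pi$ now lies in even degrees, so it collapses and $\pi^*$ is injective.
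\end{proof}

\subsection{Adams operations}
Assume $\Bbbk=\FF_p$, put $e=d/2$, and write $K(X)=K^0(X)\otimes\Zp$. In the spirit of \cite{AA66}, we use the Adams operation $\psi^p$. It is a natural ring homomorphism, satisfies $\psi^p\xi\equiv\xi^p \pmod p$, and acts as multiplication by $p^j$ on the graded piece of degree $2j$ of the skeletal filtration.

The Atiyah--Hirzebruch spectral sequences of $M$ and $B$ collapse at $p$. By Lemma \ref{L:cohomology},
\[
K(M)=\Zp[t]/(t^{ab}),\qquad K(B)=\Zp[u]/(u^b),\qquad \pi^*u=t^af(t),
\]
where $t\in K^0(M)$ and $u$ have filtration $d$ and $da$, and $u$ is scaled so that $f(0)=1$. Write $\psi^pt=th(t)$ with $h\in\Zp[t]$ of degree at most $ab-2$. Then $h(0)=p^e$, and we set
\[
w(t)=p^{-e}h(t)\in1+t\,\Q[t].
\]
Pulling back the congruence $\psi^pu\equiv p^{ea}u\pmod{u^2}$ gives $t^ah^af(th)\equiv p^{ea}t^af(t)\pmod{t^{2a}}$. Thus $w^a\equiv f(t)/f(th)\pmod{t^a}$, and so
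\begin{equation}\label{E:integral}
\text{the coefficients of $1,t,\dots,t^{a-1}$ in $w^a$ lie in $\Zp$.}
\end{equation}
For $d=2$ this is a version of the integrality condition of Atiyah and Todd \cite{AT60}.

\begin{lem}\label{L:bound}
One has $a\leq p$. If $a=p$, then $e\leq p-1$.
\end{lem}

\begin{proof}
Suppose $a\geq p$. Then $p<ab$, so $h\equiv t^{p-1}\pmod p$. Factor $w=\prod_i(1-\alpha_it)$ over $\overline{\Q}_p$, with absolute value normalized by $|p|=1/p$. By the Newton polygon of $h$, exactly $p-1$ of the $\alpha_i$, counted with multiplicity, satisfy $|\alpha_i|>1$, and the product of their absolute values is $p^e$. Hence $R=\max_i|\alpha_i|$ satisfies $R\geq p^{e/(p-1)}$, and the maximum is attained by at most $p-1$ indices.

Let $s_j=\sum_i\alpha_i^j$, and let $p^\nu$ be the largest power of $p$ dividing $a$. Since $-t(w^a)'/w^a=a\sum_{j\geq1}s_jt^j$, condition \eqref{E:integral} gives
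\[
|s_j|\leq p^\nu\qquad\text{for }1\leq j\leq a-1.
\]

Say $|\alpha_1|=R$. Let $\theta_1,\dots,\theta_l\in\overline{\FF}_p$ be the distinct non-zero residues of the numbers $\alpha_i/\alpha_1$, with multiplicities $n_1,\dots,n_l$. Then $\sum n_i\leq p-1$, so $l\leq p-1$ and no $n_i$ is divisible by $p$. The residue of $s_j/\alpha_1^j$ is $\sum_in_i\theta_i^j$. By the Vandermonde determinant, it cannot vanish for $l$ consecutive values of $j$. Hence $|s_j|=R^j$ for some $j$ with $a-p+1\leq j\leq a-1$, and we obtain
\begin{equation}\label{E:ineq}
e(a-p+1)\leq(p-1)\nu.
\end{equation}

In particular $\nu\geq1$. If $a>p$, then $a-1\geq(p-1)(\nu+1)$. Indeed, for $\nu=1$ we have $a\geq2p$, and for $\nu\geq2$ we have $a-1\geq(p-1)(1+p+\dots+p^{\nu-1})$. This gives $a-p+1>(p-1)\nu$, contradicting \eqref{E:ineq}. So $a=p$, and \eqref{E:ineq} reads $e\leq p-1$.
\end{proof}

\section{$M$ a cohomology $\CP^n$}\label{S:CP}

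Let $\Bbbk=\FF_p$ and $d=2$. Lemma \ref{L:bound} gives $k=2(a-1)\leq2p-2$. We check \eqref{E:star} in three cases.

\subsection{Case 1: $a<p$.}
The image of $\pi^*$ is closed under the Steenrod power $P^1$, so it contains $P^1(x^a)=ax^{a+p-1}$. By Lemma \ref{L:cohomology}, either $a\mid p-1$ or $x^{a+p-1}=0$. The latter means $a(b-1)\leq p-1$. In both cases \eqref{E:star} holds.

\subsection{Case 2: $a=p$ is odd.}
We show that $b=2$, so that $da(b-1)=2p$. Suppose $b\geq3$, so $n\geq3p-1$. Take for $x$ a generator of $H^2(M;\Z)\cong\Z$, and let $\lambda$ be the line bundle with $c_1(\lambda)=x$. For $\xi\in K(M)$ write
\[
\ch\xi=\sum_{j=0}^n\mu_j(\xi)\frac{x^j}{j!},\qquad\mu_j(\xi)\in\Q.
\]
We claim that
\[
\mu_{3p-2}(\xi)-2\mu_{2p-1}(\xi)+\mu_p(\xi)\in p^2\Zp.
\]
Indeed, the powers $\lambda^i$ span $K(M)$, and for $\xi=\lambda^i$ the left side equals $i^{p-2}(i^p-i)^2$.

Now take $\xi=\pi^*u$. Its Chern character is a polynomial in $x^p$, so the first two terms vanish. The third is $p!$ times a unit of $\Zp$, which is not divisible by $p^2$. This is a contradiction.

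\subsection{Case 3: $a=p=2$.}\label{SS:two}
Here \eqref{E:star} holds trivially. This is the only possible case for $p=2$, and we derive the conclusions of Theorem \ref{MT:two}, following the argument of \cite[Lemma 2.1]{RSW26}. Put $m=b-1$, so $n=2m+1$.

The leaf is a surface with $H^1(\leaf;\FF_2)=0$, hence a $2$-sphere. As $B$ is simply connected, the structure group of $\pi$ reduces to $\SO(3)$ by \cite{Sma59}. As $H^2(B;\FF_2)=0$, it lifts to $\Sp(1)$. So $M$ is the complex projectivization of a quaternionic line bundle $E\to B$. Since $\dim B=4m$, the bundle $E$ is pulled back from the tautological bundle by a smooth map $\varphi:B\to\HP^m$. The complex projectivization of the tautological bundle is the twistor bundle, so $\pi$ is its pullback along $\varphi$.

By the Leray--Hirsch theorem,
\[
H^*(M;\FF_2)=H^*(B;\FF_2)[v]/(v^2+c_2(E)),\qquad|v|=2.
\]
The non-zero class $v$ generates this algebra, so $c_2(E)^m=\pm v^{2m}\neq0$. With Lemma \ref{L:cohomology}, this shows that $\varphi^*$ is an isomorphism mod $2$.

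If $M$ has the integral cohomology ring of $\CP^{2m+1}$, the last paragraph applies to every prime in place of $2$. Then $\varphi$ is an integral homology equivalence of simply connected manifolds, hence a homotopy equivalence.

\section{$M$ a cohomology $\HP^n$}\label{S:HP}

Let $\Bbbk=\FF_p$ and $d=4$, so $e=2$. Since $a\geq 2$, Lemma \ref{L:bound} excludes $p=2$. So let $p=2r+1$, let $x\in H^4(M;\FF_p)$ be the class represented by $t$, and write $P^1x=cx^{r+1}$.

If $n\geq p$, then $P^2x=x^p\neq0$, and the Adem relation $P^1P^1=2P^2$ gives $(r+1)c^2=2$. Since $2(r+1)=1$ in $\FF_p$,
\begin{equation}\label{E:c}
c^2=4\qquad\text{whenever }n\geq p.
\end{equation}

\subsection{Case 1: $a=p$.}\label{SS:HPp}
We show that this is impossible. Note that $n\geq2p-1$, so \eqref{E:c} applies.

We use a theorem of Atiyah \cite[Sections 5 and 6]{Ati66}. On a finite complex without homological torsion, a class $\xi$ of filtration $2j$ satisfies $\psi^p\xi=\sum_{i=0}^jp^{j-i}\xi_i$, where $\xi_i$ has filtration $2j+2i(p-1)$ and represents mod $p$ the image under $P^i$ of the class represented by $\xi$.

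This applies to $M$ after localizing at $p$. Indeed, $M$ is simply connected with free $\Zp$-homology. Attaching cells inductively, by the relative Hurewicz theorem localized at $p$, one obtains a finite complex with one cell in each dimension $0,4,\dots,4n$ and a $\Zp$-homology equivalence from it to $M$.

Applying the theorem to $t$ and dividing by $p^2t$, we get
\[
w=A+p^{-1}t^rC+p^{-2}t^{2r}D,\qquad A,C,D\in\Zp[t],
\]
with $A(0)=1$, and $C(0)\equiv c$, $D(0)\equiv1\pmod p$. The series $z=w/A-1$ is divisible by $t^r$, so
\[
\log w\equiv\log A+z-\tfrac12z^2\pmod{t^p}.
\]
Modulo $t^p$, the logarithm of a series in $1+t\Zp[[t]]$ has coefficients in $\Zp$. Therefore the coefficient $\beta$ of $t^{p-1}=t^{2r}$ in $\log w$ satisfies
\[
p^2\beta\equiv1-\tfrac12c^2=-1\pmod p.
\]
But $p\beta$ is the coefficient of $t^{p-1}$ in $\log(w^p)$, which lies in $\Zp$ by \eqref{E:integral}. This is a contradiction.

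\subsection{Case 2: $a<p$.}
Suppose first $n\geq p$. Then $c\neq0$ by \eqref{E:c}, and $a+r\leq\frac{n+1}2+\frac{n-1}2=n$. So $P^1(x^a)=acx^{a+r}$ is a non-zero class in the image of $\pi^*$, which forces $a\mid r$. This says $4a\mid2p-2$, so \eqref{E:star} holds.

If instead $n<p$, then $2a\leq n+1\leq p$. In both cases $2a\leq p-1$, and hence $k=4(a-1)\leq2p-6$.

\section{$M$ a cohomology $\OP^2$}\label{S:OP}

By Lemma \ref{L:cohomology}, $n+1$ cannot be prime. So no $\Bbbk$-cohomology $\OP^2$ carries a non-trivial Riemannian foliation, and Theorem \ref{MT:general} is proved. For $p=2$, Section \ref{S:HP} also excludes $\HP^n$, so Theorem \ref{MT:two} follows from Section \ref{SS:two}.

\section{Foliations on exotic projective spaces}

It remains to prove Theorem \ref{MT:examples}. Let $G=\Un(a)$ if $\KK=\C$, and $G=\Sp(a)$ if $\KK=\HH$. Write $H^*(BG;\Z)=\Z[c_1,\dots,c_a]$, where $c_i$ is the Chern class or the symplectic Pontryagin class of degree $di$. Put
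\[
\delta=da,\qquad q=\delta(b-1).
\]

\begin{lem}\label{L:proj}
Let $B$ be a simply connected manifold with $H^*(B;\Bbbk)=\Bbbk[y]/(y^b)$, $|y|=\delta$. Let $E\to B$ be a $\KK$-vector bundle of rank $a$ with $c_a(E)\neq0$ in $H^\delta(B;\Bbbk)$. Then the bundle $\PP(E)$ of $\KK$-lines in $E$ is a $\Bbbk$-cohomology $\KP^{ab-1}$, and its fibers form a Riemannian foliation for a suitable metric.
\end{lem}

\begin{proof}
The classes $c_1(E),\dots,c_{a-1}(E)$ vanish over $\Bbbk$ for degree reasons. By the Leray--Hirsch theorem, $H^*(\PP(E);\Bbbk)=H^*(B;\Bbbk)[x]/(x^a\pm c_a(E))=\Bbbk[x]/(x^{ab})$. The total space is simply connected because the base and the fiber are. Finally, every smooth fiber bundle is a Riemannian submersion for some metrics.
\end{proof}

Let $U$ be the homotopy fiber of $(c_1,\dots,c_{a-1}):BG\to\prod_{i<a}K(\Z,di)$. It is $2$-connected and of finite type, and $c_a:U\to K(\Z,\delta)$ is a rational equivalence. We write $E$ for the pullback of the universal bundle to any space mapping to $BG$.

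\subsection{Rational examples}
The Moore--Postnikov tower of $U\to K(\Z,\delta)$ consists of principal fibrations with fibers $K(A,j)$, with $A$ finite. For such $A$, the reduced cohomology $\tilde H^*(K(\Z,\delta);A)$ is killed by the self-map of $K(\Z,\delta)$ given by multiplication by $|A|$. For $A$ of prime order this holds because the cohomology is generated by the fundamental class under products and Steenrod operations, and the general case follows by induction on $|A|$.

Hence multiplication by a suitable integer $N\geq1$ lifts through any given finite number of stages of the tower. Let $B$ be as in Theorem \ref{MT:examples}(2), with $y$ scaled to come from an integral class. Since $B$ is finite-dimensional, some multiple $Ny:B\to K(\Z,\delta)$ lifts to $U$. Then $c_a(E)=Ny$, and Lemma \ref{L:proj} proves Theorem \ref{MT:examples}(2).

\subsection{Examples mod $p$ with $b=2$}
Take $B=\Sph^\delta$. By Bott periodicity, $\Sph^{2j}$ carries a complex bundle $\xi_j$ of rank $j$ with top Chern number $(j-1)!$.

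If $\KK=\C$, then \eqref{E:star} gives $a\leq p$, and we take $E=\xi_a$. If $\KK=\HH$, then \eqref{E:star} gives $2a<p$. For dimension reasons $\xi_{2a}\otimes_\C\HH$ is the sum of a trivial bundle and a bundle $E$ of quaternionic rank $a$, and $c_a(E)$ evaluates to $\pm2(2a-1)!$. In both cases $c_a(E)\neq0$ mod $p$, and Lemma \ref{L:proj} applies.

\subsection{Examples mod $p$ with $b\geq4$ even}
The twistor bundle covers the case $d=a=2$. Otherwise $\delta\geq6$, and $q\neq2p$ because $q/2$ is composite. So \eqref{E:star} implies that $p$ is odd and that one of the following holds:
\[
\text{(I)}\quad\delta\mid2p-2,\qquad\qquad\text{(II)}\quad q\leq2p-2.
\]
We construct the base first as a finite complex, and then as a manifold by surgery. This is a mod $p$ counterpart of the construction of rational octonionic projective spaces by Fowler and Su \cite{FS16}. In case (I) we use Sullivan's deloopings of $p$-adic spheres \cite{Sul74}; for representations of such spaces, compare \cite{Cas06}.

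\begin{lem}\label{L:complex}
There is a finite complex $X$, with one cell in each dimension $0,\delta,\dots,q$, and a map $X\to BG$ such that $H^*(X;\FF_p)=\FF_p[y]/(y^b)$ with $y=c_a(E)$.
\end{lem}

\begin{proof}
It suffices to find a simply connected space $Y$ of finite type over $BG$ with $H^*(Y;\FF_p)=\FF_p[c_a]$ in degrees $\leq q+1$. One then builds $X\to Y$ cell by cell, as in Section \ref{SS:HPp}.

In case (II) take $Y=U$. The fiber of $U\to BG$ is $\prod_{i<a}K(\Z,di-1)$. In degrees $\leq2p$ its $\FF_p$-cohomology is the exterior algebra on the fundamental classes, which transgress to $c_1,\dots,c_{a-1}$. So $H^*(U;\FF_p)=\FF_p[c_a]$ in degrees $\leq 2p-1$.

In case (I), choose $\zeta\in\Z_p^\times$ of order $\delta/2$. Let $C$ be cyclic, of order $a$ if $\KK=\C$ and of order $4a$ if $\KK=\HH$. Let $\Gamma=\Z/p^\infty\rtimes C$, with a generator of $C$ acting by $\zeta$. The subgroup $\Z/p^\infty$, respectively $\Z/p^\infty\rtimes\Z/4$, has index $a$. It embeds in $\Un(1)$, respectively in $\Sp(1)$ with the generator of $\Z/4$ sent to the quaternion $j$. Induction gives a homomorphism $\Gamma\to G$.

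Since $|C|$ is prime to $p$,
\[
H^*(B\Gamma;\FF_p)=\FF_p[v]^C=\FF_p[v^{\delta/2}],\qquad|v|=2.
\]
On $\Z/p^\infty$ the representation is a sum of $\delta/2$ faithful complex characters. Thus $c_a$ is a non-zero multiple of $v^{\delta/2}$.

Let $Z$ be the $p$-completion of $B\Gamma$ in the sense of \cite{BK72}. As $H_1(B\Gamma;\FF_p)=0$, the space $Z$ is simply connected and $p$-complete, with $H^*(Z;\FF_p)=\FF_p[c_a]$. Hence $\Omega Z$ is the $p$-completion of $\Sph^{\delta-1}$. Since $Z$ is $(\delta-1)$-connected, the map $Z\to BG^\wedge_p$ lifts to $U^\wedge_p$.

The homotopy groups of $Z$ and $U^\wedge_p$ are finite, except for $\pi_\delta$, which in both cases is a finitely generated $\Z_p$-module of rank one on which $c_a$ is non-zero. So the homotopy fiber of $Z\to U^\wedge_p$ has finite homotopy groups. It is simply connected because $U$ is $2$-connected.

Let $Y$ be the homotopy pullback of $Z\to U^\wedge_p\leftarrow U$. The projection to $U$ shows that $Y$ is simply connected and of finite type. The projection to $Z$ has the same homotopy fiber as $U\to U^\wedge_p$, which is $\FF_p$-acyclic. Hence $H^*(Y;\FF_p)=\FF_p[c_a]$.
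\end{proof}

\begin{lem}\label{L:normal}
There are a stable vector bundle $\tau$ over $X$, an oriented $q$-manifold $N$, and a map $f:N\to X$ of degree prime to $p$, such that $TN$ is stably isomorphic to $f^*\tau$. Moreover, the rational Pontryagin classes of $\tau$ vanish in degrees not divisible by $2p-2$.
\end{lem}

\begin{proof}
We give stable bundles virtual rank $0$. By the Pontryagin--Thom construction, $N$ and $f$ exist as soon as a generator of $H_q(X^{-\tau};\Zp)\cong\Zp$ is spherical, where $X^{-\tau}$ is the Thom spectrum.

In case (II) take $\tau=0$. The stable stems $\pi^s_i$ are finite of order prime to $p$ for $0<i<2p-3$. Hence the attaching map of the top cell of $X$ is stably of finite order prime to $p$, as required.

In case (I) we use the Adams splitting \cite{Ada69}. For a finite connected complex with even cells there is a natural idempotent $\varepsilon$ of reduced $K$-theory with $\Zp$-coefficients, such that $\ch(\varepsilon\xi)$ is the part of $\ch\xi$ in degrees divisible by $2p-2$. If $g$ is a primitive root mod $p$, then $\psi^g-1$ is invertible on $\ker\varepsilon$, since its eigenvalues $g^j-1$ there are units. The Adams conjecture \cite{Qui71} says that the $p$-local $J$-homomorphism vanishes on the image of $\psi^g-1$. Thus $J(\xi)=J(\varepsilon\xi)$ at $p$.

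Put $r=\delta/2$ and $\ell=q/2$, and view $E$ as a complex bundle of rank $r$. Let $\rho:P\to X$ be its complex projectivization, with tautological line bundle $\lambda$ and $v=c_1(\lambda)$. As in Lemma \ref{L:proj}, the classifying map $P\to\CP^{rb-1}$ of $\lambda$ is a $\Zp$-homology equivalence. The total Chern class of $\rho^*E$ is $1-(-v)^r$, so $\ch\rho^*E=r\sum_{r\mid j}v^j/j!$. Since $r\mid p-1$, this gives $\rho^*\varepsilon(E-r)=r\,\varepsilon(\lambda-1)$. Set
\[
\tau=\frac{\ell+1}{r}\,\varepsilon(E-r).
\]
Then $J(\rho^*\tau)=J((\ell+1)(\lambda-1))$ at $p$. We clear denominators by multiplying $\tau$ by an integer congruent to $1$ modulo a high power of $p$. This makes $\tau$ an actual stable bundle, and does not change $J(\tau)$ at $p$ because $J(X)$ is finite. The condition on Pontryagin classes holds since they are polynomials in the components of $\ch\tau$.

The Thom spectrum $P^{-\rho^*\tau}$ is now $p$-locally equivalent to that of $-(\ell+1)(\lambda-1)$ over $\CP^{rb-1}$. In the latter, the generator of $H_q$ is spherical, because $(\ell+1)(\lambda-1)$ restricts to the stable real tangent bundle of $\CP^\ell\subset\CP^{rb-1}$. Finally $\rho_*$ is an isomorphism on $H_q(\,\cdot\,;\Zp)$, as $\rho^*y^{b-1}=\pm v^\ell$. So a generator of $H_q(X^{-\tau};\Zp)$ is spherical.
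\end{proof}

\begin{lem}\label{L:surgery}
There is a simply connected manifold $B$ with a map to $BG$ such that $H^*(B;\FF_p)=\FF_p[y]/(y^b)$, where $y=c_a(E)$.
\end{lem}

\begin{proof}
Start with $f:N\to X$ from Lemma \ref{L:normal}, so that $\langle y^{b-1},[N]\rangle$ is prime to $p$. We first make the signature of $N$ vanish. By the signature theorem this is automatic unless $2p-2$ divides $q$.

In that case write $q=4j$. By \cite[Section 7]{KM63} and the known order of the image of $J$, there is an almost parallelizable $4j$-manifold $Q$ whose signature $\sigma>0$ is a power of $2$ times
\[
(2^{2j-1}-1)\cdot\operatorname{numerator}\bigl(|B_{2j}|/4j\bigr),
\]
where $B_{2j}$ is the Bernoulli number. Since $p-1\mid2j$, the first factor is $-1/2$ mod $p$, and the second is prime to $p$ by the von Staudt--Clausen theorem. So $p\nmid\sigma$.

Replace $N$ by the connected sum of $\sigma$ copies of $N$ and $|\operatorname{sign}N|$ suitably oriented copies of $Q$. Replace $X$ by $X\vee\Sph^q$, and let $f$ collapse the almost parallelizable summand onto $\Sph^q$. Extend $E$ trivially over $\Sph^q$, and extend $\tau$ so that $f^*\tau$ is still the stable tangent bundle. Now $N$ has signature zero, and $\langle y^{b-1},[N]\rangle$ is still prime to $p$. Both properties persist under surgeries on $f$.

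Let $\ell=q/2\geq9$. By surgery below the middle dimension \cite[Theorem 1.2]{Wal99}, we may assume that $f$ is $\ell$-connected. Since $b$ is even, $\ell\equiv\delta/2\pmod\delta$, so $X$ has no cells of dimension $\ell-1$, $\ell$ or $\ell+1$. Hence $H_{\ell-1}(N)=0$, and
\[
\pi_{\ell+1}(f)\cong H_{\ell+1}(f)\cong H_\ell(N)
\]
is free abelian. Its intersection form is unimodular, and either skew-symmetric or symmetric of signature zero. So it vanishes on a direct summand $A$ of half rank. Let $z_1,\dots,z_s$ be a basis of $A$.

Wall's self-intersection form vanishes on each $2z_i$: for $\ell$ even it is determined by the intersection form, and for $\ell$ odd it is a quadratic form with values in $\Z/2$. By \cite[Theorem 5.2]{Wal99}, the classes $2z_i$ are represented by disjoint embeddings of $\Sph^\ell\times D^\ell$ on which surgery on $f$ can be performed. Let $N_0$ be the complement of their interiors, and $B$ the result of the surgeries.

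With coefficients in $\FF_p$, the map $H_\ell(N)\to H_\ell(N,N_0)=\FF_p^s$ is intersection with the classes $2z_i$. As $p$ is odd, it is onto with kernel $A\otimes\FF_p$. Thus $H_i(N_0)=H_i(N)$ for $i<\ell$, and $H_\ell(N_0)=A\otimes\FF_p$, which is killed by the new $(\ell+1)$-cells. So $B$ is simply connected, and $H_i(B;\FF_p)\cong H_i(X;\FF_p)$ for $i\leq\ell$.

By Poincar\'e duality, $H^i(B;\FF_p)$ is one-dimensional for $i=0,\delta,\dots,q$, and zero otherwise. Since $\langle y^{b-1},[B]\rangle$ is prime to $p$, these groups are generated by the powers of $y$.
\end{proof}

Lemmas \ref{L:proj} and \ref{L:surgery} complete the proof of Theorem \ref{MT:examples}(1).

\end{document}
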